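\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\PicS}{\mathbf{Pic}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
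\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cores}{cor}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title{Which polarizations come from line bundles on torsors?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poonen and Stoll asked whether every polarization of an abelian variety over a field is induced by a line bundle on a torsor. Laga found counterexamples of type $(1,\dots,1,2,\dots,2)$ in dimension at least $7$.

We settle the question for every type. In each characteristic not dividing the degree, a counterexample of type $(d_1,\dots,d_g)$ with $g\geq2$ exists if and only if $d_2$ is odd and $16$ divides $d_1\cdots d_g$. We also show that a finitely generated field of characteristic not $2$ carries no counterexample if and only if it is finite or global.
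\end{abstract}

\section{Introduction}

\subsection{Context}

Let $A$ be an abelian variety over a field $k$. A line bundle $L$ on an $A$-torsor $X$ gives a homomorphism $\phi_L\colon A\to A^\vee$, $a\mapsto t_a^*L\otimes L^{-1}$, which is a polarization when $L$ is ample. Nontrivial torsors are needed already for Jacobians, whose theta divisor lies on $\PicS^{g-1}_C$. Poonen and Stoll \cite[\S4]{PS99} asked whether torsors always suffice.

\begin{question}\label{q1}
Given a polarization $\lambda$ of $A$, are there an $A$-torsor $X$ and a line bundle $L$ on $X$ with $\phi_L=\lambda$?
\end{question}

Laga \cite{Lag25} also considers a weaker version.

\begin{question}\label{q2}
Given $\lambda$, are there an $A$-torsor $X$ and a point $[L]\in\PicS_X(k)$ with $\phi_L=\lambda$?
\end{question}

Suppose that $\deg\lambda$ is invertible in $k$. Then $\lambda$ has a type $D=(d_1,\dots,d_g)$, where $g=\dim A$, $d_1\mid\dots\mid d_g$ and $A[\lambda](\bar k)\simeq\prod(\Z/d_i\Z)^2$. Put $\#D=d_1\cdots d_g=\sqrt{\deg\lambda}$, and let $D_2$ be the sequence of $2$-parts of the $d_i$. The following results are known.
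\begin{itemize}
\item If $k$ is finite or local, or if $g=1$, or if $d_2$ is even, then $\lambda$ comes from a line bundle on $A$ itself; see \cite[Lemma 1]{PS99}, \cite[Proposition 3.12]{PR11} and \cite[\S4.4]{Lag25}.
\item Question \ref{q1} has a positive answer if $\#D$ is odd, or if $D_2=(1,\dots,1,2,\dots,2)$ with at most three entries $2$. For three entries the characteristic is assumed to be zero \cite[\S1.2]{Lag25}.
\item If $D=(1,\dots,1,2,\dots,2)$ has at least three entries $1$ and at least four entries $2$, then Question \ref{q2} has a negative answer over some field of characteristic zero \cite[\S1.2]{Lag25}.
\end{itemize}
Laga leaves open the types with an entry divisible by $4$, the dimensions $3$ to $6$, and the case of number fields. We resolve all three.

\subsection{Results}

\begin{theorem}\label{thm:positive}
Let $(A,\lambda)$ be a polarized abelian variety over a field of characteristic not $2$. If $16\nmid\sqrt{\deg\lambda}$, then $\lambda=\phi_L$ for a line bundle $L$ on an $A$-torsor $X$ with $2[X]=0$.
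\end{theorem}

Here $\lambda$ may be inseparable. The next theorem shows that there are no further positive cases.

\begin{theorem}\label{thm:negative}
Let $D$ be a type with $d_2$ odd and $16\mid\#D$. Let $\ell$ be a prime not dividing $d_g$, and let $k_0$ be an algebraically closed field in which $\ell d_g$ is invertible. Let $Y$ be the moduli space over $k_0$ of polarized abelian varieties of type $D$ with symplectic level-$\ell$ structure. Then the answer to Question \ref{q2} is no for the universal polarized abelian variety over $k_0(Y)$.
\end{theorem}

Together with the known cases where $d_2$ is even or $\#D$ is odd, these theorems give a complete classification.

\begin{corollary}\label{cor:main}
Let $D$ be a type of length $g\geq2$, and let $p$ be zero or a prime not dividing $d_g$. The following are equivalent.
\begin{enumerate}
\item Question \ref{q1} has a positive answer for every polarization of type $D$ over every field of characteristic $p$.
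\item The same holds for Question \ref{q2}.
\item Either $d_2$ is even or $16\nmid d_1\cdots d_g$.
\end{enumerate}
\end{corollary}

For example, the answer is always yes for the types $(1,1,4)$, $(1,1,8)$ and $(1,1,2,4)$. There are counterexamples of each of the types
\[
(1,1,16),\quad(1,1,2,8),\quad(1,1,4,4),\quad(1,1,2,2,4),\quad(1,1,2,2,2,2).
\]
We do not treat polarizations of even degree in characteristic $2$.

One can also fix the field and let the type vary.

\begin{theorem}\label{thm:fields}
Let $k$ be a finitely generated field of characteristic not $2$.
\begin{enumerate}
\item If $k$ is finite or global, then Question \ref{q1} has a positive answer for every polarized abelian variety over $k$. In the global case $X$ can be chosen everywhere locally trivial.
\item Otherwise Question \ref{q2} has a negative answer for some polarized abelian variety over $k$.
\end{enumerate}
\end{theorem}

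Thus there is no counterexample over a number field, but there is one over $\Q(t)$. Part 1 is a short deduction from the pairing theorem of \cite{PS99}.

\subsection{Methods}

Laga proved that, for $\lambda$ of invertible degree, Question \ref{q2} (resp.\ Question \ref{q1}) has a positive answer exactly when the symplectic module $A[\lambda]$ has a theta group (resp.\ a linear theta group), and that only its $2$-primary part $M$ matters. When $k$ has enough roots of unity, finding a theta group amounts to lifting the Galois representation on $M$ through an extension
\begin{equation}\label{eq:aut}
1\to M\to\Aut(\cG)\to\Sp(M)\to1.
\end{equation}
Galindo \cite{Gal26} and Korbel\'a\v r--Tolar \cite{KT26} have shown that \eqref{eq:aut} splits if and only if $\#M\leq4$. For lifting Galois representations the threshold is different.

\begin{theorem}\label{thm:theta}
Let $M$ be a symplectic module of $2$-power order over a field $k$ of characteristic not $2$.
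\begin{enumerate}
\item If $\#M\leq64$, then $M$ has a linear theta group, which can be chosen even in the sense of \S\ref{ss:even}.
\item If $\#M\geq256$ and $k=\C$, then for some field $K\supset\C$ there is a continuous homomorphism $\Gal_K\to\Sp(M)$ that does not lift to $\Aut(\cG)$.
\end{enumerate}
\end{theorem}

Both parts use theta groups with an inversion that is trivial over $M[2]$, since these form a gerbe banded by the smaller group $M[2]$. For the types $(4)$ and $(8)$ we trivialize this gerbe with eigenlines of the Schr\"odinger representation. For the type $(2,4)$ we have to make two conics have points simultaneously. Part 2 reduces to a list of minimal types, which we treat using the description of negligible classes by Merkurjev and Scavia \cite{MS25}. A quadratic twist then removes the inversion.

To deduce Theorem \ref{thm:negative} we follow the strategy of \cite[\S5]{Lag25}, which combines a theorem of Totaro \cite{Tot25} with Borel's computation of stable cohomology \cite{Bor74}. Two additional inputs make it work for all types. We compute the abelianization of the kernel of $\Sp(T)\to\Sp(T^\vee/T)$ for every relevant $2$-adic lattice $T$, and we show that the Hodge class is not divisible by $2$ on the corresponding arithmetic group.

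\subsection{Organization}

Section \ref{s:prelim} introduces even theta groups. Section \ref{s:positive} proves Theorems \ref{thm:theta}(1) and \ref{thm:positive}, and Section \ref{s:modules} proves Theorem \ref{thm:theta}(2). Theorems \ref{thm:negative} and \ref{thm:fields} are proved in Sections \ref{s:negative} and \ref{s:fields}. The appendix contains the computation of the abelianization.

\section{Preliminaries}\label{s:prelim}

From now on all fields have characteristic different from $2$. We identify \'etale $k$-schemes with their Galois sets of $\ks$-points, and gerbes are taken in the \'etale topology.

\subsection{Symplectic modules and theta groups}

We recall some material from \cite[\S3]{Lag25}. A \emph{symplectic module} is a finite \'etale commutative $k$-group $M$ with a perfect alternating pairing $e\colon M\times M\to\Gm$. Ours will always have $2$-power order, and we omit the entries $1$ from their types. A \emph{theta group} for $M$ is a central extension $\cG$ of $M$ by $\Gm$ with commutator pairing $e$. We write $\tilde x$ for a lift of $x\in M$. An isomorphism of theta groups is \emph{framed} if it is the identity on $\Gm$ and $M$.

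Over $\ks$ any two theta groups for $M$ are framed isomorphic, and the framed automorphisms are the inner ones, $\alpha_m(\tilde x)=e(m,x)\tilde x$ for $m\in M$. So theta groups form a gerbe banded by $M$. The group $\Aut(\cG)$ in \eqref{eq:aut} consists of all automorphisms that are the identity on $\Gm$.

Over $\ks$, the group $\cG$ has a unique irreducible representation $V$ on which $\Gm$ acts by scalars, the Schr\"odinger representation. It has dimension $\sqrt{\#M}$. The algebra $\End(V)$ is the direct sum of the lines spanned by the fibers of $\cG\to M$, so it descends to a central simple $k$-algebra $B(\cG)$. The theta group is \emph{linear} if $V$ descends to $k$, that is, if $B(\cG)$ is split.

For the type $(d)$ we use the following standard model over $\ks$. The space $V$ has basis $\delta_j$ ($j\in\Z/d\Z$), and $\cG$ is generated by the scalars and the operators
\[
\sX\delta_j=\delta_{j+1},\qquad\sZ\delta_j=\zeta_d^j\delta_j,
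\]
where $\zeta_d$ is a primitive $d$-th root of unity. Put $\sI\delta_j=\delta_{-j}$. For a general type, take the tensor product of these models.

\subsection{Even theta groups}\label{ss:even}

An \emph{inversion} of $\cG$ is an element $\iota\in\Aut(\cG)$ inducing $-1$ on $M$. It defines a character $\epsilon_\iota\colon M[2]\to\mu_2$ by $\iota(\tilde x)=\epsilon_\iota(x)\tilde x$. If $\epsilon_\iota=1$ we call $\iota$ \emph{even} and $(\cG,\iota)$ an \emph{even theta group}. This is modelled on Mumford's totally symmetric line bundles \cite[\S2]{Mum66}.

\begin{lemma}\label{lem:even}
Every inversion satisfies $\iota^2=1$. Over $\ks$, the group $M$ acts transitively by conjugation on the even inversions, with stabilizer $M[2]$. Even theta groups for $M$ form a gerbe banded by $M[2]$.
\end{lemma}
\begin{proof}
In the standard model, conjugation by $\sI$ is an even inversion $\iota$ with $\iota^2=1$. The other inversions are the $\alpha_m\iota$. We have $\iota\alpha_m=\alpha_{-m}\iota$, so $(\alpha_m\iota)^2=1$ and $\alpha_m\iota\alpha_m^{-1}=\alpha_{2m}\iota$. Finally, $\alpha_m\iota$ is even if and only if $m\in M[2]^\perp=2M$.
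\end{proof}

An even inversion determines two further structures. First, it is conjugation by a unique involution of $V$ whose eigenspaces satisfy $\dim V^+>\dim V^-$. In the standard model this involution is $\sI$. Second, the formula $\sigma(2x)=\tilde x\,\iota(\tilde x)^{-1}$ defines a section $\sigma\colon2M\to\cG$, because $\iota$ fixes the preimage of $M[2]$. It satisfies
\begin{equation}\label{eq:sigma}
\sigma(2x+2y)=\tilde x\,\sigma(2y)\,\iota(\tilde x)^{-1}=e(x,2y)\,\sigma(2y)\,\sigma(2x).
\end{equation}

\subsection{Theta groups and torsors}

Let $(A,\lambda)$ be a polarized abelian variety over $k$, and let $M$ be the $2$-primary part of $A[\lambda]$ with its Weil pairing.

\begin{lemma}\label{lem:criterion}
\begin{enumerate}
\item If $\deg\lambda$ is invertible in $k$ and Question \ref{q2} has a positive answer, then every orthogonal summand of $M$ has a theta group.
\item If $M$ has a linear even theta group, then $\lambda=\phi_L$ for a line bundle $L$ on a torsor $X$ with $2[X]=0$.
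\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \cite[Corollary 3.20]{Lag25} by restriction. For invertible degree, Part 2 follows from \cite[Corollaries 3.32 and 4.11]{Lag25}. The following variant of that proof also covers inseparable $\lambda$.

Consider triples $(X,\tau,\xi)$, where $X$ is an $A$-torsor, $\tau$ is an involution of $X$ with $\tau(a+x)=-a+\tau(x)$, and $\xi$ is a $\tau$-invariant point of $\PicS_X$ with $\phi_\xi=\lambda$. Mumford's theta group of $\xi$, restricted to $M$, is a theta group with an inversion induced by $\tau$ \cite[\S\S3.3, 3.6]{Lag25}.

Over $\ks$ every triple is isomorphic to one of the form $(A,-1,[L])$, where $[L]$ ranges over a torsor under the \'etale group $A^\vee[2]$. The isomorphisms between such triples are the translations by $a\in A[2]$, which change $[L]$ by $\lambda(a)$. Changing $[L]$ by $b\in A^\vee[2]$ multiplies $\epsilon_\iota$ by the Weil pairing $e_2(-,b)$ \cite[\S2]{Mum66}. The annihilator of $M[2]$ in $A^\vee[2]$ is $\lambda(A[2])$. Hence the triples with even inversion form a gerbe banded by $M[2]$. Translation by $m\in M[2]$ induces $\alpha_m$, by the computation in the proof of \cite[Theorem 3.18]{Lag25}. So this gerbe is equivalent to the gerbe of even theta groups. None of these steps uses the separability of $\lambda$.

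Let $(X,\tau,\xi)$ correspond to a linear even theta group $\cG$. The algebra $\End\HH^0(X_{\ks},\xi)$ descends to $k$, and its Brauer class is, up to sign, the obstruction to representing $\xi$ by a line bundle. This algebra contains the split algebra $B(\cG)$ with centralizer of odd degree, so the obstruction has odd order. It is also killed by $2^{2g}$, because $X$ contains the $A[2]$-torsor $X^\tau$. Hence it vanishes. The same $A[2]$-torsor shows that $2[X]=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{s:positive}

By Lemma \ref{lem:criterion}(2) it suffices to prove Theorem \ref{thm:theta}(1). The nonzero modules of order at most $64$ have type $(2)$, $(2,2)$, $(2,2,2)$, $(4)$, $(8)$ or $(2,4)$. If $k$ is finite, then $\HH^2(k,M[2])=\Br(k)=0$ and there is nothing to prove. So we assume that $k$ is infinite.

\subsection{Modules killed by $2$}\label{ss:two}

Here the identity is an even inversion. A linear theta group exists by \cite[Corollary 4.9]{Lag25}, except possibly for the type $(2,2,2)$ in characteristic $p>0$. We deduce that case from characteristic zero.

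Let $R$ be a Cohen ring of $k$, and lift $M$ to $R$. Let $K$ be obtained from the fraction field of $R$ by adjoining a compatible system of $2$-power roots of $p$. The kernel of $\Gal_K\to\Gal_k$ has pro-odd order. Hence $\HH^i(R,P)=\HH^i(K,P)$ for every finite \'etale commutative $R$-group $P$ of $2$-power order. Taking $P=M$ and $i=1,2$ shows that a linear theta group for $M_K$ extends to a theta group over $R$. Taking $P=\mu_8$ and $i=2$ shows that the Azumaya algebra of this extension is split. Its special fiber is the required theta group.

\subsection{The types $(4)$ and $(8)$}

Let $M$ have type $(4)$, $(8)$ or $(2,4)$, let $d$ be its exponent, and put $W=(d/2)M$, a group of order $4$. For an even theta group, define $\theta\colon W\to\cG$ by $\theta(0)=1$ and $\theta(w)=(-1)^{d/4}\sigma(w)$ for $w\neq0$. By \eqref{eq:sigma} this is a homomorphism. Indeed, the factor $e(x,2y)$ is trivial on $W$ if $d=8$, and is the nondegenerate alternating form on $W$ if $d=4$.

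Let $F_W$ be the cubic \'etale algebra whose spectrum is the set of nontrivial characters of $W$. Let $\chi\colon W_{F_W}\to\mu_2$ be the tautological character. It identifies $W$ with the kernel of the norm $\Res_{F_W/k}\mu_2\to\mu_2$, which is a direct factor of $\Res_{F_W/k}\mu_2$. So for $o\in\HH^2(k,W)$, the class $\chi_*o\in\Br(F_W)$ satisfies
\begin{equation}\label{eq:cubic}
\cores_{F_W/k}(\chi_*o)=0,\qquad\text{and}\qquad\chi_*o=0\iff o=0.
\end{equation}

\begin{proposition}
Every symplectic module of type $(4)$ or $(8)$ has a linear even theta group.
\end{proposition}
\begin{proof}
In the standard model of type $(4)$, the group $\theta(W)$ is generated by $-\sX^2$ and $-\sZ^2$, and $V'=V^+$ has basis $\delta_0\pm\delta_2$, $\delta_1+\delta_3$. In type $(8)$ it is generated by $\sX^4$ and $\sZ^4$, and $V'=V^-$ has basis $\delta_2-\delta_6$, $(\delta_1-\delta_7)\pm(\delta_5-\delta_3)$. In both cases $V'$ is a sum of three lines $V'_\psi$, on which $W$ acts by its three nontrivial characters $\psi$.

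Here $W=M[2]$. Let $o\in\HH^2(k,W)$ be the class of the gerbe of even theta groups. Over $F_W$, attach to an even theta group the line $(V'_\chi)^{\otimes3}\otimes(\det V')^{-1}$. Scalar automorphisms of $V$ act trivially on this line, so it does not depend on the choice of $V$. The automorphism $\alpha_w$ is conjugation by $\theta(w)$, so it acts on the line by $\chi(w)$. We obtain a morphism of gerbes to $\mathrm B\Gm$ inducing $\chi$ on bands. Therefore $\chi_*o=0$, and $o=0$ by \eqref{eq:cubic}.

Let $\cG$ be an even theta group over $k$. The projector onto $V'$ is an idempotent of rank $3$ in $B(\cG)$. The degree of $B(\cG)$ is a power of $2$, so $B(\cG)$ is split.
\end{proof}

\subsection{The type $(2,4)$}

Now $W^\perp=M[2]$, and $U=M[2]/W$ is a symplectic module of type $(2)$. Given an even theta group $\cG$ and a character $\psi$ of $W$, put
\[
\cG_\psi=\cG|_{M[2]}\big/\{\psi(w)\theta(w):w\in W\}.
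\]
This is a theta group for $U$. The four eigenspaces $V_\psi$ of $\theta(W)$ are permuted transitively by $\cG$. So $V_\psi$ has dimension $2$ and is the Schr\"odinger representation of $\cG_\psi$.

Each extension $\psi'$ of $\psi$ to $M[2]$ gives a framed isomorphism $\cG_1\to\cG_\psi$, $\tilde x\mapsto\psi'(x)\tilde x$. Thus $\cG_\psi$ is the twist of $\cG_1$ by the torsor of these extensions under $U^\vee=U$. Let $a\in\HH^1(F_W,U)$ be the class of this torsor for $\psi=\chi$. It depends only on $M$. It is the coboundary of $\chi$ for the sequence $0\to U^\vee\to M[2]^\vee\to W^\vee\to0$. The three nontrivial characters of $W$ have product $1$, so
\begin{equation}\label{eq:cora}
\cores_{F_W/k}(a)=0.
\end{equation}
For a theta group $\cH$ for $U$ over $k$, write $\cH^a$ for the twist of $\cH_{F_W}$ by this torsor.

\begin{lemma}\label{lem:twoconics}
Let $\cH$ be a linear theta group for $U$. Then $\cores_{F_W/k}[B(\cH^a)]=0$. If $\cH^a$ is also linear, then $M$ has a linear even theta group.
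\end{lemma}
\begin{proof}
Even theta groups $\cG$ equipped with a framed isomorphism $\cG_1\simeq\cH$ form a gerbe banded by $\ker(M[2]\to U)=W$. Let $o$ be its class, and let $V_\cH$ be the Schr\"odinger representation of $\cH$ over $k$. Over $F_W$, attach to an object of the gerbe the space $V_\chi\otimes\Hom_\cH(V_1,V_\cH)$. It is a Schr\"odinger representation of $\cH^a$ that does not depend on the choice of $V$, and $\alpha_w$ acts on it by $\chi(w)$. Hence $\chi_*o=[B(\cH^a)]$.

By \eqref{eq:cubic} this proves the first claim, and shows that the gerbe has an object $\cG$ over $k$ if $\cH^a$ is linear. In that case the projector onto $V_1$ is an idempotent of $B(\cG)$ with corner algebra $B(\cH)$, so $\cG$ is linear.
\end{proof}

Let $F_U$ be the cubic \'etale algebra with spectrum $U\setminus\{0\}=\{u_1,u_2,u_3\}$. As for $W$, the group $U$ is the kernel of the norm on $\Res_{F_U/k}\mu_2$. So $a$ may be viewed as a square class of $F_U\otimes F_W$. We write elements of $F_U\otimes F_W$ as Galois-equivariant $3\times3$ matrices over $\ks$, with rows indexed by $i$ for $F_U$ and columns indexed by $j$ for $F_W$.

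\begin{lemma}\label{lem:sum}
The class $a$ is represented by a unit $r+c$, where $r\in F_U$, $c\in F_W$ and $F_U=k[r]$.
\end{lemma}
\begin{proof}
Choose a linear theta group $\cH$ for $U$, using \S\ref{ss:two}. By Hilbert's Theorem 90 there is an equivariant family of lifts $y_i\in\cH$ of the $u_i$. Put $b_i=y_i^2$, so that $b\in F_U^\times$. Choose a representative $(a_{ij})$ of $a$. By \eqref{eq:cora}, its norm to $F_U$ is a square.

Over $\ks$, the algebra $B=B(\cH^a)$ is a product $B_1\times B_2\times B_3$. It contains an equivariant family of lifts $x_{ij}=\sqrt{a_{ij}}\,y_i\in B_j$, with $x_{ij}^2=a_{ij}b_i$. For fixed $j$ these anticommute. The corestriction algebra of $B$ is a $k$-form of $B_1\otimes B_2\otimes B_3$, and it is split by Lemma \ref{lem:twoconics}.

The elements $z_i=x_{i1}\otimes x_{i2}\otimes x_{i3}$ anticommute, and together with $1$ they span a quaternion subalgebra $B'$ defined over $k$. We have $z_i^2=b_i\eta_i^2$ for some $\eta\in F_U^\times$. So on the pure quaternions of both $B'$ and $B(\cH)$, the squaring form is isometric to $\xi\mapsto\Tr_{F_U/k}(b\xi^2)$. Hence $B'$ is split. Its centralizer is therefore $\End(E)$ for a $4$-dimensional $k$-vector space $E$.

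Let $s_{ij}$ be obtained from $z_i$ by replacing the $j$-th factor by $1$. These nine elements commute with $B'$, and $s_{ij}^2=\eta_i^2/a_{ij}$. The tensor product of the quaternion conjugations preserves $B'$ and fixes the ten linearly independent elements $1$, $s_{ij}$. So its restriction to $\End(E)$ is orthogonal, and is the adjoint involution of a nondegenerate symmetric form $(\ ,\ )$ on $E$. For $t\in E$ with $(t,t)\neq0$, define $\gamma\in F_U\otimes F_W$ by
\[
\gamma_{ij}=(t,s_{ij}t)^2/s_{ij}^2.
\]
The quadratic forms $(t,s_{ij}t)$ are linearly independent and $k$ is infinite. So we can choose $t$ such that the $\gamma_{ij}$ are nonzero and distinct. Then $\gamma$ represents $a$.

Let $\pi\in S_3$ and put $s_i=s_{i\pi(i)}$. The $s_i$ are self-adjoint and anticommute, so $s_is_{i'}$ for $i\neq i'$ and $s_1s_2s_3$ are skew-adjoint. It follows that $s_1t$, $s_2t$, $s_3t$, $s_1s_2s_3t$ is an orthogonal basis of $E_{\ks}$ whose last member is orthogonal to $t$. Expanding $t$ in this basis gives
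\[
\gamma_{1\pi(1)}+\gamma_{2\pi(2)}+\gamma_{3\pi(3)}=(t,t)^2.
\]
(These are the relations of the Euler--Rodrigues parametrization of rotations.) Comparing two permutations that differ by a transposition, we find $\gamma_{ij}+\gamma_{i'j'}=\gamma_{ij'}+\gamma_{i'j}$. Thus $\gamma$ lies in the subspace $F_U\otimes1+1\otimes F_W$, since this can be checked over $\ks$. Write $\gamma=r+c$. The $r_i$ are distinct because the $\gamma_{ij}$ are.
\end{proof}

\begin{proposition}
Every symplectic module of type $(2,4)$ has a linear even theta group.
\end{proposition}
\begin{proof}
For $v\in F_U^\times$, consider the ternary form $q_v(\xi)=\Tr_{F_U/k}(v\xi^2)$. Over $\ks$ the primitive idempotents $f_1,f_2,f_3$ form an orthogonal basis. In the even Clifford algebra, the nonzero multiples of $1$, $f_2f_3$, $f_3f_1$, $f_1f_2$ form a theta group $\cH_v$ for $U$. It is linear if and only if $q_v$ is isotropic. The group $U\subset\Res_{F_U/k}\mu_2$ acts on $q_v$ and induces the automorphisms $\alpha_u$ of $\cH_v$. So, with $r$ and $c$ as in Lemma \ref{lem:sum}, the twist $\cH_v^a$ is attached in the same way to the form $q_{v(r+c)}$ over $F_W$.

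Take $v=1/h'(r)$, where $h$ is the characteristic polynomial of $r$. Euler's identities give $\Tr(v)=\Tr(vr)=0$. Hence both $q_v$ and $q_{v(r+c)}$ vanish at $\xi=1$, and Lemma \ref{lem:twoconics} applies.
\end{proof}

This completes the proofs of Theorems \ref{thm:theta}(1) and \ref{thm:positive}.

\section{Symplectic modules without a theta group}\label{s:modules}

\subsection{Lifting problems and negligible classes}

Let $M$ be a symplectic module over $\C$ of exponent $d$, with its standard even theta group $(\cG,\iota)$. Put $G=\Sp(M)$ and $N=M[2]$. Since $G$ contains $\prod\SL_2(\Z/d_i\Z)$, it fixes no nonzero element of $M$ or of $N^\vee$. By Lemma \ref{lem:even}, the centralizer $\tilde G$ of $\iota$ in $\Aut(\cG)$ is an extension
\begin{equation}\label{eq:autev}
1\to N\to\tilde G\to G\to1.
\end{equation}
Every operator on $V$ that normalizes $\cG$ and commutes with $\sI$ defines an element of $\tilde G$. Let $c_M\in\HH^2(G,M)$ and $s_M\in\HH^2(G,N)$ be the classes of \eqref{eq:aut} and \eqref{eq:autev}.

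Over any field $K$ containing a primitive $2d$-th root of unity, the corresponding automorphism group schemes are constant and equal to these groups. A homomorphism $\rho\colon\Gal_K\to G$, always assumed continuous, defines a twist $M^\rho$. This twist has a theta group if and only if $\rho$ lifts to $\Aut(\cG)$, that is, if and only if $\rho^*c_M=0$ \cite[Lemmas 5.1 and 5.2]{Lag25}. In the same way, it has an even theta group if and only if $\rho^*s_M=0$.

\begin{lemma}\label{lem:twist}
Let $K$ be as above, and let $\rho\colon\Gal_K\to G$ be surjective with $\rho^*s_M\neq0$. Let $\varepsilon\colon\Gal_{K((t))}\to\{\pm1\}$ be the character of $\sqrt t$. Then $\varepsilon\rho\colon\Gal_{K((t))}\to G$ does not lift to $\Aut(\cG)$.
\end{lemma}
\begin{proof}
A lift maps inertia to a $2$-group, so it factors through $\Z_2(1)\rtimes\Gal_K$. Here the splitting is given by compatible $2$-power roots of $t$. A generator of $\Z_2(1)$ maps to an inversion $\iota'$. Since $\Z_2(1)$ is normal and $\iota'^2=1$, the image of the lift centralizes $\iota'$. So $\epsilon_{\iota'}\in N^\vee$ is $G$-invariant, and hence trivial. By Lemma \ref{lem:even} we may conjugate the lift so that $\iota'=\iota$. Its restriction to $\Gal_K$ then lifts $\rho$ to $\tilde G$, a contradiction.
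\end{proof}

Let $P$ be a finite $G$-module. A class in $\HH^2(G,P)$ is \emph{negligible} if it is killed by every homomorphism $\Gal_K\to G$ with $K\supset\C$. Let $\Z[P]$ be the permutation module on the set $P$.

\begin{theorem}[{Merkurjev--Scavia \cite[Theorem 1.3 and Proposition 2.1]{MS25}}]\label{thm:MS}
The negligible classes form the image of the map $\HH^2(G,\Z[P])\to\HH^2(G,P)$ induced by $[n]\mapsto n$. Every other class has nonzero pullback under some surjection $\Gal_K\to G$ with $K\supset\C$.
\end{theorem}

We have rephrased their statement using Shapiro's lemma. By the same lemma, an element of $\HH^2(G,\Z[P])$ is a conjugation-equivariant family of characters $\chi_n\colon G_n\to\Q/\Z$ of the stabilizers of the elements $n\in P$. Restricting the class to a subgroup corresponds to restricting the characters.

\subsection{The minimal types}

In the standard model of type $(d)$, put $\sT\delta_j=\zeta_{2d}^{j^2}\delta_j$, where $\zeta_{2d}^2=\zeta_d$. This operator commutes with $\sZ$ and $\sI$, and
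\begin{equation}\label{eq:T}
\sT\sX\sT^{-1}=\zeta_{2d}\sX\sZ,\qquad\sT^d=\sZ^{d/2}.
\end{equation}

\begin{lemma}\label{lem:16}
Let $M$ have type $(d)$ with $d\geq16$. There are commuting elements $g_1,g_2\in G$ of $2$-power order, with $g_2^8=1$, that have no commuting lifts to $\tilde G$. In particular, $s_M$ is not negligible.
\end{lemma}
\begin{proof}
The operator $\sS\delta_j=\delta_{3j}$ normalizes $\cG$, commutes with $\sI$, and satisfies $\sS^{-1}\sT\sS=\sT^9$. Hence $\sS^{-1}\sT^{d/8}\sS\sT^{-d/8}=\sZ^{d/2}$, which is a nontrivial element of $N\subset\tilde G$. Let $g_1,g_2$ be the images of $\sS$ and $\sT^{d/8}$ in $G$. They act trivially on $N$, so the commutator of their lifts does not depend on the lifts chosen. For the last claim, take $K=\C((x))((y))$, whose Galois group is $\hat\Z^2$.
\end{proof}

\begin{lemma}\label{lem:tau}
If $M$ has type $(4,4)$, $(8,8)$, $(4,8)$ or $(2,2,4)$, then $s_M$ is not negligible.
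\end{lemma}
\begin{proof}
Write the pairing additively as $\omega\colon M\times M\to\Z/d\Z$, and put $t_x(y)=y+\omega(y,x)x$. The $\F_2$-space $W=(d/2)M\subset N$ carries the symplectic form $\langle(d/2)x,(d/2)y\rangle=\omega(x,y)\bmod2$. For $w=(d/2)x$ put
\[
\tau_w=t_x^{d/2}\colon\ y\mapsto y+\langle(d/2)y,w\rangle w.
\]
The $\tau_w$ act trivially on $N$. They generate a group that embeds in the additive group $\End(W)$ by $\tau_w\mapsto\langle-,w\rangle w$. So if $(\chi_n)_{n\in N}$ is an equivariant family of characters, then
\[
q_n(w)=\chi_n(\tau_w)\in\tfrac12\Z/\Z=\F_2
\]
is a quadratic form on $W$, and $q_{gn}(gw)=q_n(w)$ for all $g\in G$.

Choose a tensor factor of type $(d)$ in the standard model, and let $w_0\in W$ be the image of its operator $\sZ^{d/2}$. By \eqref{eq:T}, the operator $\sT^{d/2}$ lifts $\tau_{w_0}$ and has square $w_0$ in $\tilde G$. So $s_M$ restricts to the nonzero element $w_0$ of $\HH^2(\langle\tau_{w_0}\rangle,N)=N$. The negligible class defined by $(\chi_n)$ restricts to
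\[
\Sigma=\sum_{n\in N}q_n(w_0)\,n.
\]
It suffices to show that $\Sigma=0$.

\emph{The types $(4,4)$ and $(8,8)$.} Here $N=W$ and $G$ surjects onto $\Sp_4(\F_2)$. By Witt's theorem, for nonzero $n$ and $w$ the value $q_n(w)$ is one of three constants $\alpha,\beta,\gamma$, according as $w=n$, $w\in n^\perp\setminus\{n\}$, or $w\notin n^\perp$. A quadratic form sums to zero over every $3$-dimensional subspace. Summing $q_n$ over $n^\perp$ gives $\alpha+6\beta=0$. Summing over a hyperplane not containing $n$ gives $3\beta+4\gamma=0$. Hence $\alpha=\beta=0$, and $\Sigma=\gamma\sum_{n\notin w_0^\perp}n=0$.

\emph{The types $(4,8)$ and $(2,2,4)$.} Write $M=M'\perp M''$ with $M''$ of type $(d)$. Then $(d/2)M'=0$ and $W=M''[2]$. For $x\in M''$ and $v\in M'$, consider the Eichler transformation
\[
E_{x,v}=t_{x+v}t_x^{-1}t_v^{-1}\colon\ y\mapsto y+\omega(y,x)v+\omega(y,v)x.
\]
It fixes $W$ pointwise, commutes with $t_x$, and satisfies
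\begin{equation}\label{eq:eichler}
E_{x,v}E_{x,v'}=E_{x,v+v'}\,t_x^{\omega(v',v)}.
\end{equation}
If $n\in N\setminus W$, choose $v\in M'$ with $\omega(n,v)=d/2$. Then $E_{x,v}(n)=n+(d/2)x$. So $q_n(w_0)$ is constant on the coset $n+W$. The four elements of this coset sum to zero, so it contributes nothing to $\Sigma$.

It remains to prove that $q_n=0$ for $n\in W$. The group $G_n$ contains $\Sp(M')$ and all the $E_{x,v}$. Let $w=(d/2)x$ with $x\in M''$. In type $(4,8)$, choose $v,v'$ with $\omega(v',v)=2$. Then $\tau_w=[E_{x,v},E_{x,v'}]$ by \eqref{eq:eichler}, so $q_n(w)=0$. In type $(2,2,4)$, the group $\Sp(M')$ is transitive on $M'\setminus\{0\}$, so $\chi_n(E_{x,v})$ has a constant value $\kappa$ for $v\neq0$. Applying \eqref{eq:eichler} to distinct nonzero orthogonal vectors gives $2\kappa=\kappa$. Applying it to nonorthogonal vectors then gives $q_n(w)=0$.
\end{proof}

\begin{lemma}\label{lem:28}
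If $M$ has type $(2,8)$, then $s_M$ is not negligible.
\end{lemma}
\begin{proof}
Write $V=\C^8\otimes\C^2$. On the first factor, let $P_1=\sZ^4$ and $P_2=\sX^4$, which are commuting involutions. On the second, let $A_1,A_2$ be the standard anticommuting involutions. They lift a basis $u_1,u_2$ of the summand $U$ of type $(2)$, whose pairing we write as $\langle\ ,\ \rangle\in\F_2$. For $\epsilon\in\F_2^2$, let $V_\epsilon\subset V$ be the subspace where $P_i=(-1)^{\epsilon_i}$ for $i=1,2$.

For $i,j\in\{1,2\}$, let $C_{ij}$ be the operator that acts on each $V_\epsilon$ as $A_j^{\epsilon_i}$. Conjugation by $C_{1j}$ fixes $\sZ$ and $A_j$, and sends $\sX$ to $\sX A_j$ and $A_{3-j}$ to $P_1A_{3-j}$. The formulas for $C_{2j}$ are the same with $\sX$ and $\sZ$ exchanged. The $C_{ij}$ commute with $\sI$, so they define elements of $\tilde G$. Let $g_{ij}$ be their images in $G$. On $V_\epsilon$ we have
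\[
[C_{1j},C_{2j}]=1,\qquad[C_{i1},C_{i'2}]=(-1)^{\epsilon_i\epsilon_{i'}}.
\]
The operator $(-1)^{\epsilon_i}=P_i$ has trivial image in $G$. The operator $(-1)^{\epsilon_1\epsilon_2}$ conjugates $\sX$ to $\sX^5$ and $\sZ$ to $\sZ^5$, so its image is the central element $z=5$ of $G$. Thus the $g_{ij}$ define a homomorphism $\Z^4\to G/\langle z\rangle$. Put
\[
\Pi=G\times_{G/\langle z\rangle}\Z^4.
\]

We claim that every negligible class vanishes on $\Pi$. In $\SL_2(\Z/8\Z)$, the element $z$ is the commutator of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, both of which act trivially on $N$. So every character of every $G_n$ kills $z$, and all of $\HH^2(G,\Z[N])$ is inflated from $\HH^2(G/\langle z\rangle,\Z[N])$. The latter group is finite, while $\HH^2(\Z^4,\Z[N])$ is torsion-free by Shapiro's lemma. This proves the claim.

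So if $s_M$ were negligible, the projection $\Pi\to G$ would lift to $\tilde G$. Let $\pi_{ij}\in\Pi$ be the pair consisting of $g_{ij}$ and the corresponding basis vector of $\Z^4$. These elements satisfy
\[
[\pi_{11},\pi_{12}]=1,\qquad[\pi_{11},\pi_{22}]=[\pi_{21},\pi_{12}].
\]
The lift would send $\pi_{ij}$ to $C_{ij}\tilde n_{ij}$ for some $n_{ij}\in N$. Let $m_{ij}$ be the $U$-component of $n_{ij}$. On $V_\epsilon$, the operator $C_{ij}\tilde n_{ij}$ acts as a lift of $\epsilon_iu_j+m_{ij}\in U$. The two relations would hold up to scalars, so the functions
\begin{gather*}
\langle\epsilon_1u_1+m_{11},\epsilon_1u_2+m_{12}\rangle,\\
\langle\epsilon_1u_1+m_{11},\epsilon_2u_2+m_{22}\rangle+\langle\epsilon_2u_1+m_{21},\epsilon_1u_2+m_{12}\rangle
\end{gather*}
of $\epsilon$ would be constant. Put $\mu=\langle u_1,m_{12}\rangle+\langle m_{11},u_2\rangle$. The coefficient of $\epsilon_1$ in the first function is $1+\mu$, and the coefficient of $\epsilon_2$ in the second is $\mu$. They cannot both vanish.
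\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}(2)]
If $\#M\geq256$, then $M$ has an orthogonal summand $M_1$ of one of the types
\[
(d)\text{ with }d\geq16,\quad(2,8),\quad(4,8),\quad(8,8),\quad(4,4),\quad(2,2,4),\quad(2,2,2,2).
\]
In each case $s_{M_1}$ is not negligible. For the last type this is due to Laga. There $s_{M_1}=c_{M_1}$ is nonzero by a theorem of Griess \cite{Gri73}, and the stabilizers of nonzero vectors are perfect, so only the zero class is negligible \cite[Proposition 5.3 and Lemma 5.7]{Lag25}. The other types are covered by Lemmas \ref{lem:16}--\ref{lem:28}.

An even theta group for $M_1^\rho\perp M_1^\perp$ restricts to one for $M_1^\rho$. So $s_M$ is not negligible either. Now apply the second assertion of Theorem \ref{thm:MS} and Lemma \ref{lem:twist}.
\end{proof}

\section{Proof of Theorem \ref{thm:negative}}\label{s:negative}

Fix $D$, $\ell$, $k_0$ and $Y$ as in the theorem. The hypotheses imply that $g\geq3$, that $\ell$ is odd, and that $2$ is invertible in $k_0$.

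\subsection{Cohomology of paramodular groups}

Let $\Lambda$ be a symplectic lattice of type $D$, and let $M$ be the $2$-primary part of $\Lambda^\vee/\Lambda$. Put
\[
\Gamma_1=\Sp(\Lambda),\qquad G=\Sp(M),\qquad Q=\Sp_{2g}(\F_\ell),\qquad R=\Z_{(2)}.
\]
The map $\Gamma_1\to G\times Q$ is surjective, by \cite{Bra93} applied to the type $\ell D$. Let $\Gamma$, $\Delta_1$ and $\Delta$ be the kernels of the maps from $\Gamma_1$ to $Q$, $G$ and $G\times Q$.

We use three standard facts; compare \cite[\S5.3]{Lag25}. The profinite completion of $\Gamma_1$ is $\prod_q\Sp(\Lambda\otimes\Z_q)$ \cite{BMS67}. Every finite-index subgroup $\Gamma'\subset\Gamma_1$ has finite abelianization and finitely generated integral cohomology. Finally, $\HH^2(\Gamma',\Q)\simeq\Q$, since $g\geq3$ \cite{Bor74,Tsh19}.

\begin{proposition}\label{prop:surj}
The group $\Delta^{\mathrm{ab}}\otimes R$ has order at most $2$, and the restriction map $\HH^2(\Gamma,R)\to\HH^2(\Delta,R)$ is surjective.
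\end{proposition}
\begin{proof}
Let $K=\ker(\Sp(\Lambda\otimes\Z_2)\to G)$. The profinite completion of $\Delta_1$ is $K\times\prod_{q\neq2}\Sp(\Lambda\otimes\Z_q)$. For $\Delta$, the factor at $\ell$ is replaced by a pro-$\ell$ group. For odd $q$, the group $\Sp(\Lambda\otimes\Z_q)$ is an extension of a product of groups $\Sp_{2n}(\F_q)$ by a pro-$q$ group, so it has no quotient of order $2$. Hence $\Delta_1$, $\Delta$ and $K$ have the same characters of $2$-power order.

Since $d_2$ is odd, Proposition \ref{prop:ab} shows that there are at most two such characters, and that they extend to $\Gamma_1$. This proves the first claim. These characters form the torsion subgroups of $\HH^2(\Delta_1,R)$ and $\HH^2(\Delta,R)$. So each of these two groups is isomorphic to $R$ or $R\oplus\Z/2\Z$, and its torsion comes from $\Gamma_1$.

Let $h\in\HH^2(\Gamma_1,\Z)$ be the Hodge class, the pullback of $c_1$ under $\mathrm B\Gamma_1\to\mathrm B\Sp_{2g}(\mathbb R)\simeq\mathrm{BU}(g)$. Since $d_1$ is odd, $\Delta_1$ contains the copy of $\SL_2(\Z)$ acting on the first hyperbolic plane of $\Lambda$. Let $\gamma$ be its element $-1$. This is conjugate to $\mathrm{diag}(-1,1,\dots,1)\in\mathrm U(g)$, so $h$ has nonzero image in $\HH^2(\langle\gamma\rangle,R)=\Z/2\Z$. On the other hand, $\gamma$ is a square in $\SL_2(\Z)$, so the torsion of $\HH^2(\Delta_1,R)$ has image zero there. It follows that $h$ generates $\HH^2(\Delta_1,R)$ modulo torsion. Hence $\HH^2(\Gamma_1,R)\to\HH^2(\Delta_1,R)$ is surjective.

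Since $\HH^1(\Delta,R)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\[
\HH^2(\Delta_1,R)\to\HH^2(\Delta,R)^Q\to\HH^3(Q,R).
\]
The group $Q$ is perfect and has trivial Schur multiplier \cite{Ste81}, so the last term vanishes. Moreover $Q$ acts trivially on $\HH^2(\Delta,R)$, whose automorphism group is solvable. Thus $\HH^2(\Gamma_1,R)\to\HH^2(\Delta,R)$ is surjective, and this map factors through $\HH^2(\Gamma,R)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $c\in\HH^2(G,M)$. If the inflation of $c$ to $\Gamma$ lies in the image of $\HH^2(\Gamma,\Z[M])$, then $c$ is negligible.
\end{proposition}
\begin{proof}
This image is generated by the classes $\cores_{\Gamma_m}^\Gamma(m\cup x)$, where $m\in M$ and $x\in\HH^2(\Gamma_m,R)$. As $\HH^1(\Delta,R)=0$, the sequence
\[
\HH^2(G_m,R)\to\HH^2(\Gamma_m,R)\to\HH^2(\Delta,R)
\]
is exact. So by Proposition \ref{prop:surj} we can write $x=\mathrm{res}(y)+\mathrm{inf}(x')$, with $y\in\HH^2(\Gamma,R)$ and $x'\in\HH^2(G_m,R)$. By the projection formula, the first term contributes $(\sum_{m'\in Gm}m')\cup y$. This is zero because $M^G=0$. The second term contributes the inflation of $\cores_{G_m}^G(m\cup x')$, which is negligible by Theorem \ref{thm:MS}.

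Hence $c$ differs from a negligible class by an element of the kernel of inflation. That kernel is a quotient of $\Hom(\Delta,M)^G$. Since $\Delta^{\mathrm{ab}}\otimes R$ has order at most $2$, the group $\Hom(\Delta,M)^G$ embeds in $M^G=0$.
\end{proof}

\subsection{The generic polarized abelian variety}

The $2$-primary part of the kernel of the universal polarization defines a $G$-torsor over $Y$. So a finite $G$-module $P$ of $2$-power order defines a locally constant sheaf on $Y$. There are isomorphisms
\begin{equation}\label{eq:comparison}
\HH^i(Y,P)\simeq\HH^i(\Gamma,P),
\end{equation}
natural in $P$ and compatible with the maps from $\HH^i(G,P)$.

Indeed, the left side is unchanged by extension of the algebraically closed field $k_0$. Over $\C$, the space $Y$ is the quotient of the Siegel upper half-space by the torsion-free group $\Gamma$, which gives \eqref{eq:comparison}. In characteristic $p\nmid\ell d_g$, the moduli space over the Witt vectors of $\bar\F_p$ is the complement of a relative normal crossings divisor in a smooth projective scheme \cite[Theorems 6.4.1.1 and 7.3.3.4]{Lan13}. The sheaf $P$ is tamely ramified along this divisor, whose generic points have characteristic zero. Therefore its cohomology groups on the special fiber and on the geometric generic fiber agree \cite[Th.\ finitude, Appendice]{SGA}. The case $i=0$ shows that $Y$ and its $G$-torsor are connected.

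We use the following result of Totaro \cite[Theorem 8.1 and Lemma 8.2]{Tot25}, in the form given in \cite[Theorem 5.16]{Lag25}. Fix a generator of $\Z_2(1)$ over $k_0$. Then a class in $\HH^2(Y,M)$ that vanishes over $k_0(Y)$ is a sum of transfers of classes $m\cup c_1(\mathcal L)$. Here $m\in M$, and $\mathcal L$ is a line bundle on the cover of $Y$ corresponding to $G_m$.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that Question \ref{q2} has a positive answer over $k_0(Y)$. By Lemma \ref{lem:criterion}(1), the image of $c_M$ in $\HH^2(Y,M)$ vanishes at the generic point. Chern classes are defined modulo every power of $2$. So Totaro's theorem and \eqref{eq:comparison} show that the inflation of $c_M$ to $\Gamma$ comes from $\HH^2(\Gamma,(\Z/2^n\Z)[M])$ for all large $n$.

Let $d$ be the exponent of $M$. Choose $n$ such that $2^n/d$ kills the $2$-power torsion of the finitely generated group $\HH^3(\Gamma,\Z[M])$. By the Bockstein sequences, the reduction modulo $d$ of a class in $\HH^2(\Gamma,(\Z/2^n\Z)[M])$ lifts to $\HH^2(\Gamma,\Z[M])$. Proposition \ref{prop:transfer} now shows that $c_M$ is negligible. But $16\mid\#D$ means that $\#M\geq256$, so this contradicts Theorem \ref{thm:theta}(2).
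\end{proof}

\section{Proof of Theorem \ref{thm:fields}}\label{s:fields}

\subsection{Finite and global fields}

Let $c_\lambda\in\HH^1(k,A^\vee)$ be the class of the component $\PicS_A^\lambda$ of the Picard scheme. For an $A$-torsor $X$, the component $\PicS_X^\lambda$ has a $k$-point if and only if $\lambda[X]=c_\lambda$; see the proof of \cite[Theorem 5]{PS99}, or \cite[Corollary 3.16]{Lag25}.

\begin{proof}[Proof of Theorem \ref{thm:fields}(1)]
Over a finite field, $c_\lambda=0$ by Lang's theorem. Let $k$ be global. Poonen and Stoll show that $c_\lambda\in\Sha(A^\vee)[2]$, and that the Cassels--Tate pairing satisfies
\[
\langle x,c_\lambda\rangle=\langle x,\lambda x\rangle\qquad\text{for all }x\in\Sha(A)
\]
\cite[Corollary 2 and Theorem 5]{PS99}. Let $S$ and $S'$ be the quotients of $\Sha(A)[2^\infty]$ and $\Sha(A^\vee)[2^\infty]$ by their maximal divisible subgroups. They are finite, and the pairing puts them in perfect duality \cite[Theorem I.6.13]{Mil06}.

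If $x\in S$ is orthogonal to $\lambda S$, then $\langle x,c_\lambda\rangle=\langle x,\lambda x\rangle=0$. So the image of $c_\lambda$ in $S'$ lies in $\lambda S$. The isogeny $\lambda$ is surjective on the maximal divisible subgroups. Hence $c_\lambda=\lambda[X]$ for some $[X]\in\Sha(A)$, and $\PicS^\lambda_X$ has a $k$-point. The obstruction in $\Br(k)$ to representing this point by a line bundle vanishes at every place, because $X$ has local points. Therefore it vanishes.
\end{proof}

\subsection{Realizing symplectic modules}

To obtain counterexamples over a prescribed field, we allow the dimension to grow.

\begin{proposition}\label{prop:realize}
Let $M$ be a symplectic module of exponent $d$ over $k$. Suppose that there is an elliptic curve $E/k$ whose $4d^2$-torsion is rational. Then $M$ is an orthogonal summand of $A[\lambda]$ for some polarized abelian variety $(A,\lambda)$ over $k$ of $2$-power degree.
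\end{proposition}
\begin{proof}
Fix a basis $f_1,f_2$ of the Tate module $T_2E$. Its Weil pairing gives a generator of $\Z_2(1)$, which we use to write the pairing of $M$ as a Galois-invariant form $\omega$ with values in $\frac1d\Z/\Z$.

Since $\sqrt{-1}\in k$, the group $\Gal_k$ is torsion-free. By compactness, it acts on $M$ through a finite quotient $H$ in which every element of order $2$ acts trivially. Choose a finite free $H$-set $\Sigma$ and an equivariant surjection $P=\Z_2[\Sigma]\to M$. Lift $\omega$ to an $H$-invariant alternating form $\tilde\omega\colon P\times P\to\frac1d\Z_2$ by choosing its values on representatives of the orbits of two-element subsets of $\Sigma$. A subset with nontrivial stabilizer has the form $\{x,hx\}$ with $h^2=1$. There $\omega$ vanishes, and we choose the value $0$.

Let $B$ be the twist of $E^\Sigma$ by the Galois action on $\Sigma$, with its product polarization. Then $T_2B=Pf_1\oplus Pf_2$, with Riemann form
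\[
\Omega(xf_1+yf_2,\,x'f_1+y'f_2)=x\cdot y'-x'\cdot y,
\]
where the dot is the standard inner product on $P$. Define an $H$-equivariant skew-symmetric map $J\colon P\to\frac1{2d}P$ by $x\cdot Jx'=\frac12\tilde\omega(x,x')$. Put
\[
T_\pm=\{xf_1+(y\pm Jx)f_2:x,y\in P\},\qquad T=T_+\cap T_-.
\]
The form $\Omega$ pairs $T_+$ perfectly with $T_-$. On $T_\pm$ it is congruent to $\pm\tilde\omega(x,x')$ modulo $\Z_2$. Hence $T^\vee=T_++T_-$, and there is an $H$-equivariant isometry
\[
T^\vee/T=T_+/T\perp T_-/T\simeq(M,\omega)\perp(M,-\omega).
\]
We have $2d\,T_2B\subset T\subset T^\vee\subset\frac1{2d}T_2B$, and $\Gal_k$ acts trivially on $T_2E$ modulo $4d^2$. So $T$ is Galois-stable, and $\Gal_k$ acts on $T^\vee/T$ through the action of $H$.

Thus $T=T_2A$ for an abelian variety $A/k$ related to $B$ by isogenies of $2$-power degree. The form $\Omega$ is integral on $T$, so the polarization of $B$ induces a polarization $\lambda$ of $A$. Its kernel is $T^\vee/T$, with the pairing induced by $\Omega$ up to sign.
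\end{proof}

\subsection{Fields of higher dimension}

\begin{proof}[Proof of Theorem \ref{thm:fields}(2)]
The field $k$ is the function field of a smooth variety of dimension $r\geq1$ over a global field $F_0$. Completing at a closed point with separable residue field gives an embedding $k\subset F((t_1))\cdots((t_r))$, where $F/F_0$ is finite separable and $t_i\in k$. Enlarge $F$ so that some elliptic curve over $F$ has rational $2^{10}$-torsion. In particular, $F$ contains the $2^{10}$-th roots of unity.

Let $M$ have type $(16)$, and let $g_1,g_2\in G=\Sp(M)$ be as in Lemma \ref{lem:16}. Let $v$ be a finite place of $F$ whose residue field has odd order $q$. The tame Galois group of $F_v$ has generators $\varphi,s$ with relation $\varphi s\varphi^{-1}=s^q$, and $q\equiv1\pmod{16}$. So $\varphi\mapsto g_1$, $s\mapsto g_2$ defines a homomorphism $\rho_v\colon\Gal_{F_v}\to G$. A lift of $\rho_v$ to $\tilde G$ would have a $2$-group as its image, so it would be tame. It would send $s$ to an element of order dividing $16$, and would therefore give commuting lifts of $g_1$ and $g_2$. Hence $\rho_v^*s_M\neq0$.

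Embed $G$ in a symmetric group $S_n$. By Krasner's lemma and weak approximation, there is a separable polynomial of degree $n$ over $F$ that has Galois group $S_n$ and whose \'etale algebra over $F_v$ corresponds to $\rho_v$. (The Galois group is forced by prescribing factorizations at auxiliary places.) After numbering its roots, we obtain a surjection $\Gal_F\to S_n$ extending $\rho_v$. Let $F'$ be the fixed field of the preimage of $G$. The resulting map $\rho\colon\Gal_{F'}\to G$ is surjective and restricts to $\rho_v$, so $\rho^*s_M\neq0$.

Both properties persist over $F'((t_1))\cdots((t_{r-1}))$, because $\HH^2(K,N)\to\HH^2(K((t)),N)$ is injective for every field $K$. Let $M'$ be the quadratic twist of $M^\rho$ by $\sqrt{t_r}$, viewed over the finite separable extension $k'=kF'$ of $k$. By Lemma \ref{lem:twist}, it has no theta group. By Proposition \ref{prop:realize}, it is an orthogonal summand of $A'[\lambda']$ for some $(A',\lambda')$ over $k'$ of $2$-power degree.

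Let $(A,\lambda)$ be the Weil restriction of $(A',\lambda')$ to $k$. Over $k'$ it has $(A',\lambda')$ as a direct factor. By Lemma \ref{lem:criterion}(1), the answer to Question \ref{q2} is no for $(A,\lambda)$ over $k'$, and hence also over $k$.
\end{proof}

\begin{remark}
Take $F$ to be a number field, and apply Proposition \ref{prop:realize} to $M^\rho$ over $F'$. Since $\rho$ is surjective, any inversion on a theta group for $M^\rho$ would be even, so none exists. By Theorem \ref{thm:fields}(1), the resulting polarization comes from a line bundle on a torsor. By \cite[Corollary 3.32]{Lag25}, it does not come from a symmetric class on a symmetrized torsor. So in the list of \cite[\S4.4]{Lag25}, Property (4) does not imply Property (5). In particular (6) does not imply (3), a point left open there.
\end{remark}

\appendix

\section{An abelianization}

Let $T$ be a free $\Z_2$-module of finite rank with an alternating form $\omega\colon T\times T\to\Z_2$ of nonzero discriminant. Write $T=T_0\perp T_1$, where $T_0$ is unimodular of rank $2n$ and $T_1\subset2T_1^\vee$. Let $K$ be the kernel of the action of $\Sp(T)$ on $T^\vee/T$. The next result generalizes \cite[Theorem A.1]{Lag25}. Its proof adapts the classical argument that symplectic groups are generated by transvections.

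\begin{proposition}\label{prop:ab}
If $n\geq3$, then $K$ has no nontrivial continuous character. If $n=2$, it has exactly one, and this character extends to $\Sp(T)$.
\end{proposition}
\begin{proof}
For $v\in T$ and $a\in\Z_2$, the transvection $t_v^a(x)=x+a\,\omega(x,v)v$ lies in $K$.

\underline{Claim 1}: If $x,y$ are primitive vectors of $T^\vee$ with $v=y-x\in T$, then a product of transvections sends $x$ to $y$.
Note that $\omega(x,y)=\omega(x,v)\in\Z_2$. If this is a unit, use $t_v^{1/\omega(x,y)}$. Otherwise choose $u\in T$ such that $\omega(x,u)$ and $\omega(y,u)$ are units. This is possible because $T/2T$ is not the union of two hyperplanes. The first case then applies to the pairs $(x,x+u)$ and $(x+u,y)$, with transvections along $u$ and $v-u$.

\underline{Claim 2}: The transvections generate $K$.
Write $T=\langle e,f\rangle\perp T'$ with $\omega(e,f)=d$, and let $\kappa\in K$. By Claim 1 we may assume that $\kappa$ fixes $e/d$. Put $x=f/d$ and $y=\kappa x$. Then $\omega(e,x)=\omega(e,y)=1$, so we can take $u=e$ in the proof of Claim 1. The transvections used are then along vectors orthogonal to $e$, so they fix $e$. Hence we may assume that $\kappa$ fixes both $e$ and $f$, and we conclude by induction on the rank. This argument applies for every $n\geq0$.

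Now suppose that $n\geq2$. Let $\chi\colon K\to\Q/\Z$ be a continuous character, and put $\phi(v)=\chi(t_v)$. By Claim 2, $\phi$ determines $\chi$. Call $v\in T$ unimodular if its component $v_0\in T_0$ is primitive, or equivalently if $v$ is primitive in $T^\vee$. By Claim 1, the group $K$ is transitive on unimodular vectors, so $\phi$ has a constant value $\phi_0$ on them.

On an isotropic submodule the transvections commute, and $v\mapsto t_v$ is a quadratic map. So for pairwise orthogonal $u,u',v\in T$ we have
\begin{gather}
\phi(u+u')+\phi(u-u')=2\phi(u)+2\phi(u'),\label{eq:par}\\
\phi(u+u'+v)+\phi(u)+\phi(u')+\phi(v)=\phi(u+u')+\phi(u+v)+\phi(u'+v).\label{eq:cube}
\end{gather}
Suppose that $v$ is not unimodular. Take for $u,u'$ two basis vectors of a Lagrangian summand of $T_0$ containing $v_0$. Then all the vectors in \eqref{eq:par} and \eqref{eq:cube} other than $v$ are unimodular. So $2\phi_0=0$ and $\phi(v)=0$. Thus $K$ has at most one nontrivial character.

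If $n\geq3$, then \eqref{eq:cube} for three basis vectors of a Lagrangian summand gives $\phi_0=0$. If $n=2$, then $\Sp(T)$ acts on $T/(T\cap2T^\vee)=T_0/2T_0$ through $\Sp_4(\F_2)\simeq S_6$. The sign character of $S_6$ is nontrivial on $\Sp(T_0)\subset K$.
\end{proof}

\end{document}
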